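# Automatic estimation of the correlation entropy at any noise level

Claude

*Autonomous unpublished manuscript*

## Abstract

The correlation entropy $K_2$ measures the unpredictability of a dynamical system. Its usual estimators correct for observational noise through scaling laws valid for weak noise, and they come without error bounds. We present a correlation sum with a polynomial kernel that recovers the clean correlation integral, up to constant factors in value and scale, at scales arbitrarily far below the level of a white Gaussian noise. We combine it with an automatic choice of scale and embedding dimension, so that the algorithm needs no input besides the data. For bounded signals that mix polynomially and obey the Grassberger–Procaccia scaling law, its error is $O(\ln(2+\sigma)/\ln N)$, where $N$ is the data length and $\sigma$ is the unknown noise level. We prove that this rate is minimax optimal in both $N$ and $\sigma$. In particular, noise of any fixed level does not change the optimal rate. The results are theoretical, and the constants are large.

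## 1. Introduction

The correlation dimension $D$ and the correlation entropy $K_2$ summarize the geometry and the dynamics of an attractor. The first describes how its natural measure concentrates at small scales. The second describes how fast close trajectories cease to be close. Both are used to compare physical and physiological systems [1], whose records are nearly always noisy.

Let $(X_t)$ be a stationary scalar signal. We observe

$$Y_t=X_t+\sigma\xi_t,\qquad t=1,\dots,N,$$

where the $\xi_t$ are independent standard Gaussian variables, independent of the signal, and $\sigma\ge0$ is unknown. We take the embedding lag and the sampling interval equal to one; other lags are covered by subsampling. The delay vectors are $\mathbf X_t=(X_t,\dots,X_{t+m-1})$, and $\mathbf Y_t$ is defined likewise. If $\Delta$ is the difference of two independent copies of $\mathbf X_1$, the correlation integral of the clean signal is

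$$C_m(h)=\Pr(\|\Delta\|_\infty\le h).$$

Following Grassberger and Procaccia [2], the invariants are read from the scaling law

$$C_m(h)\asymp h^De^{-mK_2}\qquad\text{for large } m \text{ and small } h.\tag{1}$$

Here $\asymp$ means that the ratio stays between two positive constants.

Noise destroys this behavior for $h\lesssim\sigma$. Diks [3] replaced the step function in $C_m$ by a Gaussian kernel, for which the effect of noise can be modeled. Nolte et al. [4] and Jayawardena et al. [5] derived noise-corrected estimators of $K_2$. Restrepo and Schlotthauer [6] introduced the U-correlation integral, whose kernel is $\Gamma(\beta/2,\|x\|_2^2/h^2)/\Gamma(\beta/2)$. They model its value for noisy data as

$$U_m^\beta(h)\propto e^{-mK_2}\,\frac{\Gamma(\frac{\beta+m}2)}{\Gamma(\frac\beta2)\Gamma(\frac m2+1)}\Big(\frac{h^2}{4\sigma^2}\Big)^{m/2}{}_2F_1\Big(\frac{\beta+m}2,\frac{m-D}2;\frac{m+2}2;-\frac{h^2}{4\sigma^2}\Big).\tag{2}$$

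In [1] they obtained from Eq. (2) coarse-grained estimators and an automatic rule for the scaling region. Their main finding, supported by simulations, is a better estimate of $K_2$. Deshmukh et al. [7] later proposed another automatic rule; see [8] for a recent survey. None of these methods is proved to be consistent at a fixed noise level.

The rigorous results that we know concern other situations. Without noise, the Rényi entropy of a mixing symbolic sequence can be recovered from longest common substrings [9]. With noise, maximum likelihood is consistent in certain parametric families [10], and Koltchinskii [11] estimated fractal dimensions from independent samples by deconvolution. Lalley and Nobel [12] showed that Gaussian noise cannot be removed from the orbits of many chaotic systems. They asked whether estimation is nevertheless possible.

In this article we answer that question for $K_2$ and determine the optimal error, which is of order

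$$r(N,\sigma)=\min\Big\{1,\ \frac{\ln(2+\sigma)}{\ln N}\Big\}.\tag{3}$$

A fully automatic algorithm attains it, and no estimator improves on it. To our knowledge, this is the first estimator of $K_2$ with a nonparametric guarantee at an arbitrary, unknown level of Gaussian noise.

Section 2 constructs the new correlation sum. Section 3 gives the automatic algorithm and its optimality. Sections 4 and 5 contain the discussion and the conclusions. The longer proofs are in the appendices.

## 2. Theory

Throughout, $g$ denotes a standard Gaussian variable or vector, independent of everything else.

### 2.1. Assumptions

For $A\ge2$, let $\mathcal P_A$ be the class of stationary signals with $|X_t|\le A$ that satisfy two conditions.

**(M) Mixing.** For all $m,n\ge1$ and every $f:\mathbb R^m\to[-1,1]$ that is 1-Lipschitz for the maximum norm,
$$\operatorname{Var}\Big(\frac1n\sum_{t=1}^nf(\mathbf X_t)\Big)\le A^mn^{-1/A}.$$

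**(S) Scaling.** There is $K_2\in[0,A]$ such that, for $m\ge A$ and $0<h\le1/A$,
$$|\ln C_m(h)+mK_2|\le A\ln(1/h).$$

Condition (M) holds, for some $A$, for a Lipschitz observable of a Lipschitz map whose correlations decay polynomially on Lipschitz functions. Condition (S) is weaker than Eq. (1). Both hold for Gibbs measures on mixing hyperbolic sets observed through a delay embedding (Appendix E).

The choice of norm does not affect $K_2$. The Euclidean correlation integral lies between $C_m(h/\sqrt m)$ and $C_m(h)$, so under (S) it has the same exponential rate.

### 2.2. A limitation of nonnegative kernels

The step, Gaussian and U kernels are all nonnegative. This restricts the entropy that they can display.

**Proposition 1.** *Let $\sigma>0$ and $\psi:\mathbb R^m\to[0,\infty)$. Let $G_m=E\psi(\Delta+\sqrt2\sigma g)$ be the noisy correlation integral, and let $G_m^0=E\psi(\sqrt2\sigma g)$ be its value for pure noise. Then*
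$$G_m\ge G_m^0\exp\Big(-m\,\frac{\operatorname{Var}X_1}{2\sigma^2}\Big).$$

*Proof.* The density of $\Delta+\sqrt2\sigma g$ at $y$, divided by that of $\sqrt2\sigma g$, equals $E\exp\big(y\cdot\Delta/(2\sigma^2)-\|\Delta\|_2^2/(4\sigma^2)\big)$. Apply Jensen's inequality, using $E\Delta=0$ and $E\|\Delta\|_2^2=2m\operatorname{Var}X_1$. ∎

Dividing Eq. (2) by its pure-noise value and letting $h\to0$ gives a constant times $e^{-mK_2}$. Hence Eq. (2) is false for large $m$ whenever $K_2>\operatorname{Var}X_1/(2\sigma^2)$. The same is true of the Gaussian-kernel law, which is the case $\beta=2$. To pass this threshold, we apply a kernel of variable sign to the noisy data.

### 2.3. Polynomial kernel

The mean of a polynomial of the clean signal can be estimated without bias by Hermite polynomials, as in Cai and Low [13]. We therefore look for a polynomial that imitates the indicator of a small cube. Its error must be small relative to $C_m(h)$, which is exponentially small in $m$. Its degree must also stay bounded on average over the coordinates, since high degrees amplify the noise.

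Assume for now that $|X_t|\le1/2$. Let $q\ge1$ be an integer, so that $1/q$ is the scale. Fix a $C^3$ function $\kappa_0:\mathbb R\to[0,1]$ equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Put

$$\kappa(x)=\kappa_0(qx),\qquad L=\lceil\log_8m\rceil,\qquad d_\ell=q^22^\ell,\qquad n_\ell=m\,8^{1-\ell}.$$

Let $Q_\ell$ be the best uniform approximation to $\kappa$ on $[-2,2]$ of degree at most $d_\ell$. Write $p_0=Q_0$ and $p_\ell=Q_\ell-Q_{\ell-1}$. Expanding $\prod_iQ_L(x_i)$ in these differences, we keep only the terms in which few coordinates have a high level:

$$\Phi(x)=\sum_{\lambda\in\Lambda}\prod_{i=1}^mp_{\lambda_i}(x_i),\tag{4}$$

$$\Lambda=\big\{\lambda\in\{0,\dots,L\}^m:\ \#\{i:\lambda_i\ge\ell\}\le4n_\ell\ \text{ for }\ell=1,\dots,L\big\}.$$

Truncated product expansions go back to Smolyak [14]. Sherstov [15] used one to approximate a product of $m$ perturbed bits with total degree $O(m)$. What we need in addition is a relative error bound valid for every signal. To state it, let

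$$B=144q^6m,\qquad\mathcal E=\Big\{\alpha\in\{0,1,2,\dots\}^m:\ \sum_i\alpha_i^2\le B\Big\}.$$

Below, $q_0$ is a sufficiently large absolute constant.

**Lemma 1.** *For every $q$ and $m$ there are coefficients $c_{\alpha\beta}$ with*
$$\Phi(x-x')^2=\sum_{\alpha,\beta\in\mathcal E}c_{\alpha\beta}\,x^\alpha x'^\beta.\tag{5}$$
*If $q\ge q_0$, then $\sum|c_{\alpha\beta}|\le2^B$. If also $|X_t|\le1/2$ and $0\le\delta\le q^{-3}m^{-1/2}$, then*
$$\tfrac34\,C_m(1/q)\le E\,\Phi(\Delta+\sqrt{2\delta}\,g)^2\le6\,C_m(8/q).\tag{6}$$

The proof is in Appendix A. The parameter $\delta$ allows a small part of the noise variance to remain uncorrected.

### 2.4. Noise level estimator

For a trial variance $v\ge0$, define the Hermite polynomials $H_\alpha(y;v)=E(y+\mathrm i\sqrt v\,g)^\alpha$ and their averages

$$\hat\mu_\alpha(v)=\frac1n\sum_{t=1}^nH_\alpha(\mathbf Y_t;v),\qquad n=N-m+1.\tag{7}$$

For $v\le\sigma^2$,

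$$\mu_\alpha(v):=E\hat\mu_\alpha(v)=E\big(\mathbf X_1+\sqrt{\sigma^2-v}\,g\big)^\alpha.\tag{8}$$

This follows because $g_1+\mathrm ig_2$ is rotation invariant, so all its moments of positive order vanish.

Uncorrected noise makes high moments too large for a bounded signal. In the spirit of Lindsay's moment estimator [16], we increase $v$ until this excess disappears:

$$\hat v=\min\{v\ge0:\ \hat\mu_{(2k,0,\dots,0)}(v)\le1\},\qquad k=\lceil5q^3\sqrt m\,\rceil.\tag{9}$$

If the set is empty, we put $\hat v=0$.

### 2.5. Deconvolved correlation sum

The proposed correlation sum is

$$\hat C=\sum_{\alpha,\beta\in\mathcal E}c_{\alpha\beta}\,\hat\mu_\alpha(\hat v)\,\hat\mu_\beta(\hat v).\tag{10}$$

**Theorem 1.** *Let $|X_t|\le1/2$ and assume (M). Let $q\ge\max(q_0,A)$ and*
$$N\ge(2+\sigma)^{q^8m}.$$
*With probability at least $1-N^{-1/(2A)}$, we have $0\le\sigma^2-\hat v\le q^{-3}m^{-1/2}$ and*
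$$\tfrac12\,C_m(1/q)\le\hat C\le7\,C_m(8/q).\tag{11}$$

The proof is in Appendix B. The theorem uses no scaling law, and the scale $1/q$ may be arbitrarily smaller than $\sigma$. The factors $1/2$, $7$ and $8$ do not depend on $m$. At a fixed scale, the usable embedding dimensions therefore grow in proportion to $\ln N$, as they do for clean data.

## 3. Automatic invariants estimation

Theorem 1 requires a bound on the signal, and condition (S) requires a small enough scale. Neither is known in advance. We therefore compute the correlation sum at a sequence of levels $j=1,2,\dots$, where level $j$ presumes $|X_t|\le j$ and examines scales of order $1/j$.

### 3.1. Correlation sum algorithm

> **Algorithm 1.** Deconvolved correlation sum at level $j$ and dimension $m$.
>
> 1. Divide the series by $2j$ and set $q=j^2$.
> 2. Construct $\Phi$ by Eq. (4) and its coefficients by Eq. (5).
> 3. Compute the averages (7) and the variance $\hat v$ of Eq. (9).
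> 4. Return the value of Eq. (10), denoted $\hat C_{j,m}$.

In the original units, Eq. (11) reads

$$\tfrac12\,C_m(2/j)\le\hat C_{j,m}\le7\,C_m(16/j).\tag{12}$$

### 3.2. Algorithm for automatic estimation

Each level gives an interval for $K_2$. Low levels give narrow intervals that may be wrong, while high levels give wider intervals that are reliable. We select the first level that agrees with all higher ones. This is the intersection-of-intervals form [17] of Lepski's method [18].

> **Algorithm 2.** Automatic estimation of $K_2$.
>
> 1. Compute $\bar\sigma=2\big(N^{-1}\sum_tY_t^2\big)^{1/2}$ and $\bar r=\ln(2+\bar\sigma)/\ln N$.
> 2. For each $j\ge1$, set $m_j=\lfloor1/(j^{16}\bar r)\rfloor$.
> 3. If $m_j\ge j$ and $\hat C_{j,m_j}>0$, set
> $$I_j=\Big[\frac{-\ln\hat C_{j,m_j}-j}{m_j},\ \frac{-\ln\hat C_{j,m_j}+j}{m_j}\Big].$$
> Otherwise set $I_j=[0,j]$.
> 4. Find the least $J$ for which $\bigcap_{j\ge J}I_j$ is nonempty. Return its smallest point $\hat K_2$.

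Only finitely many $I_j$ differ from $[0,j]$, so this is a finite computation.

**Theorem 2.** *For every $A\ge2$ there is a constant $c_A$ such that, for all signals in $\mathcal P_A$, all $\sigma\ge0$ and all $N\ge2$,*
$$|\hat K_2-K_2|\le c_A\,r(N,\sigma)$$
*with probability at least $1-4/N-N^{-1/(2A)}\ln N$.*

The proof is in Appendix C. The algorithm uses neither $A$ nor $\sigma$.

The same sums also give the other two quantities estimated in [1]. Take $j=\lfloor\bar r^{-1/17}\rfloor$ and $j'=\lfloor\sqrt j\rfloor$. For fixed $\sigma$ and large $N$, both pairs $(j,j)$ and $(j',j)$ are covered by the event used in Appendix C. On that event, the variance found while computing $\hat C_{j,j}$ satisfies $|4j^2\hat v-\sigma^2|\le4j^{-4}$. If Eq. (1) holds, Eq. (12) also gives

$$\frac{\ln(\hat C_{j',j}/\hat C_{j,j})}{\ln(j/j')}=D+O\Big(\frac1{\ln\ln N}\Big).$$

Thus all three estimates are consistent. We claim no optimality for these last two; compare [11] for the dimension.

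### 3.3. Optimality

**Theorem 3.** *There are absolute constants $A_0$ and $c>0$ with the following property. For every $N\ge2$, every $\sigma\ge0$ and every estimator $\tilde K$, even one that knows $\sigma$, some signal in $\mathcal P_{A_0}$ satisfies*
$$\Pr\big(|\tilde K-K_2|\ge c\,r(N,\sigma)\big)\ge\tfrac13.$$
*The signal can be chosen to obey Eq. (1) with absolute constants. If $\sigma\ge2^{-N}$, it can be chosen as a stationary orbit of the map $x\mapsto8x\bmod1$.*

The proof is in Appendix D. It hides parity constraints in rare blocks of length $\ell$. These change $K_2$ by an amount of order $1/\ell$, but they cannot be detected until $N$ is exponential in $\ell\ln(2+\sigma)$.

Theorems 2 and 3 show that $r(N,\sigma)$ is the minimax rate on $\mathcal P_A$ for every $A\ge A_0$. Equivalently, a small accuracy $\epsilon$ requires, and is achieved with,

$$N=(2+\sigma)^{\Theta(1/\epsilon)}\tag{13}$$

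observations.

## 4. Discussion

The estimator of [1] rests on Eq. (2), which cannot hold for large $m$ once $K_2$ exceeds half the signal-to-noise power ratio. Algorithm 2 has no such threshold, and its choice of scale and embedding dimension carries a proved error bound. It also shows that $K_2$ can be estimated for hyperbolic systems whose orbits cannot be denoised [12].

Equation (13) is a data requirement of the kind that Eckmann and Ruelle [19] discussed for dimensions and Lyapunov exponents. Here it applies to every estimator and is matched by an upper bound. At fixed accuracy, the required length grows only polynomially with the noise level.

There are several limitations. The constants are very large: the proof takes $q_0\ge15000$, and the exponent $q^8$ is not optimized. We therefore claim no advantage over [1] on short records with weak noise, and we report no simulations. The noise must be white, Gaussian and observational. For nonhyperbolic examples such as the Hénon map, (S) remains an assumption, as Eq. (1) is in earlier work. Finally, the rate is a worst case over $\mathcal P_A$, and smaller classes may allow faster rates.

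## 5. Conclusions

We constructed a correlation sum that recovers the clean correlation integral below the noise level, and an automatic estimator of $K_2$ based on it. The estimator is consistent at every level of white Gaussian noise. Its error has the optimal order $\min\{1,\ln(2+\sigma)/\ln N\}$. For fixed $\sigma$, this is the same order as for noise-free data.

## Appendix A. Analytic deduction for the polynomial kernel

### A.1. Pairs that separate in a few coordinates

**Lemma 2.** *If $|X_t|\le1/2$, $h\ge1/q$ and $\eta\ge0$, then*
$$E\prod_{i=1}^m\big(\mathbf 1\{|\Delta_i|\le h\}+\eta\big)\le2(1+q\eta)^m\,C_m(2h).$$

*Proof.* Expanding the product, it suffices to show for each $S\subset\{1,\dots,m\}$ that

$$\Pr(|\Delta_i|\le h\text{ for all }i\notin S)\le2q^{|S|}C_m(2h).\tag{A.1}$$

We use a greedy covering, related to the comparison inequalities of Alon and Yuster [20]. Suppose first that the law $\mu$ of $\mathbf X_1$ has finite support. Put $\rho(x,x')=\max_{i\notin S}|x_i-x_i'|$, with the empty maximum equal to zero.

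Among the $\rho$-balls of radius $h$ centered in the support, remove one of largest mass and call it $V_1$. Repeat within the remaining points to obtain $V_2,V_3,\dots$. For $x\in V_a$, the points of $V_a\cup V_{a+1}\cup\cdots$ within distance $h$ of $x$ have mass at most $\mu(V_a)$. Hence the left side of (A.1) is at most $2\sum_a\mu(V_a)^2$.

Divide $[-1/2,1/2]$ into $q$ equal intervals. Split each $V_a$ according to the intervals that contain its coordinates in $S$. This gives at most $q^{|S|}$ pieces, each of diameter at most $2h$ in the maximum norm. By the Cauchy–Schwarz inequality,

$$\sum_a\mu(V_a)^2\le q^{|S|}\sum_{\text{pieces }V}\mu(V)^2\le q^{|S|}C_m(2h).$$

For a general law, apply this to the empirical measure of $n$ independent draws. Take expectations and let $n\to\infty$. ∎

### A.2. Pointwise bounds

We use two classical facts [21].

- *Jackson's theorem.* A $C^3$ function $f$ on $[-2,2]$ has a polynomial approximation of degree $d\ge3$ with error at most an absolute constant times $d^{-3}\|f'''\|_\infty$.
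- *Bernstein's inequality.* If $p$ has degree at most $d$ and $|p|\le M$ on $[-2,2]$, then $|p(z)|\le M|z/2+\sqrt{z^2/4-1}|^d$ for complex $z$, using the branch of larger modulus.

Let $q\ge q_0$ and $\varepsilon_\ell=q^{-2}8^{-\ell}$. Jackson's theorem gives $|Q_\ell-\kappa|\le\varepsilon_\ell$ on $[-2,2]$. For $|x|>2$ we have $\kappa(x)=0$, and Bernstein's inequality gives $|Q_\ell(x)|\le2|x|^{d_\ell}$.

Define $w(x)=1$ for $|x|\le2$ and $w(x)=|x|^{2d_L}$ otherwise. Since $2^{d_\ell}\ge2/\varepsilon_\ell$, on the whole line

$$|Q_\ell-\kappa|\le\varepsilon_\ell w\quad(0\le\ell\le L),\qquad\sum_{\ell'=\ell}^L|p_{\ell'}|\le\tfrac97\varepsilon_{\ell-1}w\quad(1\le\ell\le L).\tag{A.2}$$

Put $F_\ell(x)=\prod_i\big(\kappa(x_i)+5\varepsilon_\ell w(x_i)\big)$. We claim that

$$\Big|\prod_iQ_L(x_i)-\Phi(x)\Big|\le\sum_{\ell=1}^Le^{-4n_\ell}F_{\ell-1}(x).\tag{A.3}$$

The difference on the left is the sum of $\prod_ip_{\lambda_i}(x_i)$ over $\lambda\notin\Lambda$. Group these terms by the largest $\ell$ whose constraint fails, and by the set $S=\{i:\lambda_i\ge\ell\}$. Then $|S|>4n_\ell$.

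The constraints at levels $\ell$ and higher involve only the coordinates in $S$. Each coordinate outside $S$ therefore ranges freely over $0,\dots,\ell-1$, and these terms sum to $Q_{\ell-1}(x_i)$. By (A.2), the contribution of level $\ell$ is at most

$$\sum_{|S|>4n_\ell}\ \prod_{i\notin S}(\kappa+\varepsilon_{\ell-1}w)(x_i)\prod_{i\in S}\tfrac97\varepsilon_{\ell-1}w(x_i).$$

Multiply each term by $e^{|S|-4n_\ell}\ge1$ and extend the sum to all $S$. Since $1+9e/7<5$, the result is at most $e^{-4n_\ell}F_{\ell-1}(x)$. This proves (A.3).

We have $n_L>1$ when $L\ge1$, and $n_{\ell-1}=8n_\ell$. Therefore

$$\sum_{\ell=1}^Le^{-3n_\ell}\le\sum_{a\ge0}e^{-3\cdot8^a}<0.05.\tag{A.4}$$

If $\|x\|_\infty\le2/q$, then $\kappa(x_i)=w(x_i)=1$, so $F_{\ell-1}(x)\le e^{5n_\ell/q^2}\le e^{n_\ell}$. Also $\prod_iQ_L(x_i)\ge1-m\varepsilon_L\ge0.99$. Hence

$$\Phi(x)\ge0.9\qquad\text{for }\|x\|_\infty\le2/q.\tag{A.5}$$

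For every $x$ we have $|\prod_iQ_L(x_i)|\le F_L(x)$. Thus (A.3), (A.4) and the Cauchy–Schwarz inequality give

$$\Phi^2\le1.05\Big(F_L^2+\sum_{\ell=1}^Le^{-4n_\ell}F_{\ell-1}^2\Big).\tag{A.6}$$

### A.3. Proof of Eq. (6)

Let $\zeta$ be a centered Gaussian variable of variance $2\delta$. For $q\ge q_0$,

$$\Pr(|\zeta|>1/q)\le2e^{-q\sqrt m/4}\le\frac1{8q^2m}\le\varepsilon_L.\tag{A.7}$$

Since $\Phi^2\ge0$, Eq. (A.5) gives

$$E\Phi(\Delta+\sqrt{2\delta}g)^2\ge0.81(1-m\varepsilon_L)\,C_m(1/q)\ge\tfrac34C_m(1/q).$$

For the upper bound, let $|x|\le1$. If $|x+\zeta|>2$, then $|\zeta|>1$ and $|x+\zeta|\le1+|\zeta|\le e^{\zeta^2}$. So in all cases $w(x+\zeta)^2\le e^{4d_L\zeta^2}$. As $d_L\le2q^2m^{1/3}$, we obtain

$$Ew(x+\zeta)^2\le(1-16d_L\delta)^{-1/2}\le2.$$

Moreover, $(\kappa+5\varepsilon_\ell w)^2\le\kappa+35\varepsilon_\ell w^2$, and $\kappa$ vanishes outside $[-3/q,3/q]$. Together with (A.7), these facts give

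$$E\big[(\kappa+5\varepsilon_\ell w)^2(x+\zeta)\big]\le\mathbf 1\{|x|\le4/q\}+71\varepsilon_\ell.$$

The added Gaussian coordinates are independent, so Lemma 2 yields

$$EF_\ell(\Delta+\sqrt{2\delta}g)^2\le2(1+71q\varepsilon_\ell)^mC_m(8/q)\le2\exp(m8^{-\ell})\,C_m(8/q).$$

Substituting in (A.6) and using (A.4) gives the bound $1.05(2e+0.1)\,C_m(8/q)\le6\,C_m(8/q)$.

### A.4. Degrees and coefficients

For $\lambda\in\Lambda$,

$$\sum_id_{\lambda_i}^2\le md_0^2+\sum_{\ell=1}^L4n_\ell d_\ell^2\le q^4m\Big(1+32\sum_{\ell\ge1}2^{-\ell}\Big)=33q^4m.$$

Each monomial of $\Phi(x-x')^2$ has $\alpha_i+\beta_i\le d_{\lambda_i}+d_{\lambda_i'}$ for some $\lambda,\lambda'\in\Lambda$. Hence $\sum_i(\alpha_i+\beta_i)^2\le132q^4m\le B$, which proves Eq. (5).

Let $p(z)=\sum_{a\le d}b_az^a$ be bounded by $M$ on $[-2,2]$. Bernstein's inequality on $|z|=2$ and Cauchy's estimate give $|b_a|2^a\le M(1+\sqrt2)^d$. The absolute coefficients of $p(x-x')$ therefore sum to at most $5^dM$.

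For $q\ge q_0$, the suprema of $p_0,\dots,p_L$ on $[-2,2]$ sum to at most $2$, by (A.2). Consequently

$$\sum|c_{\alpha\beta}|\le\big(2^m5^{33q^4m}\big)^2\le2^B.$$

This completes the proof of Lemma 1. ∎

## Appendix B. Analytic deduction for the correlation sum

Write $u=2+\sigma$. For an integer $a\ge1$,

$$E(1+\sigma|g|)^a\le u^aEe^{a|g|}\le2u^ae^{a^2/2}\le u^{4a^2}.$$

Thus, for every multi-index $\alpha$,

$$E\prod_i(1+\sigma|g_i|)^{\alpha_i}\le u^{4\sum_i\alpha_i^2}.\tag{B.1}$$

**Empirical moments.** For $\gamma\in\mathcal E$, let $\hat M_\gamma=n^{-1}\sum_{t=1}^n\mathbf Y_t^\gamma$. Its conditional mean given the signal is the time average of $f_\gamma(x)=E(x+\sigma g)^\gamma$.

By (B.1), the absolute coefficients of $f_\gamma$ sum to at most $u^{4B}$, and its degree is at most $B$. On $[-1/2,1/2]^m$, its size and its Lipschitz constant are therefore at most $u^{5B}$. We extend it to $\mathbb R^m$ by projecting onto this cube, so that (M) applies.

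Given the signal, the terms $\mathbf Y_t^\gamma$ are independent at lags $m$ or more. By (B.1), their second moments are at most $u^{16B}$. Using $n\ge N/2$, $A^m\le u^B$ and $2m\le u^B$, we get

$$\operatorname{Var}\hat M_\gamma\le u^{10B}A^mn^{-1/A}+\frac{2m\,u^{16B}}n\le u^{18B}N^{-1/A}.$$

The set $\mathcal E$ has at most $\binom{B+m}m\le u^{2B}$ elements. By Chebyshev's inequality, the event

$$|\hat M_\gamma-E\hat M_\gamma|\le u^{-16B}\quad\text{for all }\gamma\in\mathcal E$$

fails with probability at most $u^{52B}N^{-1/A}$. For $q\ge\max(15000,A)$ we have $104AB\le q^8m$, so this probability is at most $N^{-1/(2A)}$. We work on this event from now on.

For $\alpha\in\mathcal E$ and $v\le\sigma^2$, all exponents occurring in $H_\alpha(\cdot\,;v)$ belong to $\mathcal E$. By (B.1), its absolute coefficients sum to at most $u^{4B}$. Hence, simultaneously for all such $\alpha$ and $v$,

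$$|\hat\mu_\alpha(v)-\mu_\alpha(v)|\le u^{-12B},\qquad|\mu_\alpha(v)|\le u^{4B}.\tag{B.2}$$

The second bound follows from Eqs. (8) and (B.1).

**Noise level.** The index $\alpha^*=(2k,0,\dots,0)$ belongs to $\mathcal E$, because $k\le6q^3\sqrt m$. Since $\mu_{\alpha^*}(\sigma^2)=EX_1^{2k}\le1/4$, Eq. (B.2) shows that $v=\sigma^2$ satisfies the inequality in Eq. (9). Thus $\delta=\sigma^2-\hat v\ge0$.

Applying (B.2) at $\hat v$ gives $\mu_{\alpha^*}(\hat v)\le3/2$. In the binomial expansion of Eq. (8) for $\alpha^*$, the odd terms vanish and the even terms are nonnegative. Therefore

$$\tfrac32\ge\delta^k(2k-1)!!\ge(\delta k/e)^k.$$

It follows that $\delta\le5/k\le q^{-3}m^{-1/2}$.

**Correlation sum.** By Eqs. (5) and (8), for every fixed $v\le\sigma^2$,

$$\sum c_{\alpha\beta}\,\mu_\alpha(v)\mu_\beta(v)=E\,\Phi\big(\Delta+\sqrt{2(\sigma^2-v)}\,g\big)^2.$$

At $v=\hat v$, this deterministic function of $v$ satisfies Eq. (6). By (B.2), its value there differs from $\hat C$ by at most

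$$2^B\cdot3u^{-8B}\le\tfrac14q^{-m}.$$

Finally, dividing the cube into $q^m$ equal cubes and applying the Cauchy–Schwarz inequality gives $C_m(1/q)\ge q^{-m}$. Equation (11) follows. ∎

## Appendix C. Analytic deduction for the automatic estimator

Given the signal, $\sum_tY_t^2$ stochastically dominates $\sigma^2\chi^2_N$. Also $\bar\sigma\le2A+2\sigma(N^{-1}\sum_t\xi_t^2)^{1/2}$. Chebyshev's inequality for $\chi_N^2$ shows that, with probability at least $1-4/N$,

$$\sigma\le\bar\sigma\le2A+4\sigma.\tag{C.1}$$

Choose an integer $j_A$ such that every $j\ge j_A$ satisfies

$$j\ge16A,\qquad j^2\ge q_0,\qquad A\ln j+\ln7\le j.$$

For these $j$, the rescaled signal is bounded by $1/2$ and still satisfies (M). Its noise level is at most $\sigma$.

Apply Theorem 1 to all pairs $(j,m)$ with $j\ge j_A$ and $(2+\sigma)^{j^{16}m}\le N$. There are at most $\ln N$ such pairs. So its conclusions, including Eq. (12), hold for all of them outside an event of probability $N^{-1/(2A)}\ln N$. By (C.1), these pairs include every $(j,m_j)$ with $j\ge j_A$ and $m_j\ge1$.

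Let $j\ge j_A$. If $m_j\ge j$, then Eq. (12) and (S) give $\hat C_{j,m_j}>0$ and

$$|\ln\hat C_{j,m_j}+m_jK_2|\le A\ln j+\ln7\le j.$$

Thus $K_2\in I_j$. If $m_j<j$, then $K_2\in[0,A]\subset I_j$.

Therefore $J\le j_A$, and both $\hat K_2$ and $K_2$ belong to $I_{j_A}$. It remains to bound the length of this interval.

If $m_j\ge j$, the length of $I_j$ is $2j/m_j\le\min\{2,4j^{17}\bar r\}$. Otherwise it is $j$, and in that case $j^{17}\bar r>1$. In both cases it is at most $4j^{18}\min\{1,\bar r\}$.

By (C.1), $\ln(2+\bar\sigma)\le\ln(A+2)+\ln(2+\sigma)$. Taking $j=j_A$ proves Theorem 2. ∎

## Appendix D. Analytic deduction for the lower bound

### D.1. Two symbolic sources

Let $(a_t)$ be independent bits with $\Pr(a_t=1)=1/4$, and write $P$ for their law. Let $\tilde P$ be the corresponding law with parameter $1/10$. For a word $a$ of length $n$,

$$P(a)^2=(5/8)^n\tilde P(a).\tag{D.1}$$

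Fix a large integer $\ell$, and let $b$ be the least integer with $10^{-b}\le1/(4\ell)$. Let $W$ be the set of words of length $\ell$ that satisfy two conditions:

- they have the form $1^b\,0\,w\,0$, where $w$ contains no run of $b$ ones;
- they contain at most $\ell/6$ ones.

The first condition is Gilbert's synchronization device [22]. It prevents two occurrences of words of $W$ from overlapping. Indeed, the initial run of the later word could neither lie inside the earlier word nor cover its final zero.

Under $\tilde P$, the word $w$ contains a run of $b$ ones with probability at most $1/4$. Since $b=O(\ln\ell)$, the law of large numbers shows that the second condition, given the fixed letters, holds with probability tending to one. Also $10^{-b}>1/(40\ell)$. Thus, for $\ell\ge\ell_0$, an absolute constant,

$$\frac1{100\ell}\le\tilde\pi:=\tilde P(W)\le\frac1{4\ell},\qquad\pi:=P(W)\le e^{-\ell/72}.\tag{D.2}$$

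The last bound is Hoeffding's inequality.

Call an interval $I$ of $\ell$ consecutive times *marked* if $a|_I\in W$. We attach signs $s_t=\pm1$ to the bits in two ways.

- In source 0, the signs are independent and uniform, and independent of the bits.
- In source 1, given the bits, the signs are uniform subject to $\prod_{t\in I}s_t=1$ on every marked interval.

Both sources are stationary. Any proper subset of the signs of a marked interval is uniform. Hence, on a finite set of times $T$, the likelihood ratio of source 1 to source 0 is

$$\prod_{I\subset T,\ I\text{ marked}}\Big(1+\prod_{t\in I}s_t\Big).\tag{D.3}$$

In particular, in either source, the symbols before a given time are independent of those after it.

### D.2. Their entropies

Let $\Gamma_n$ be the probability that two independent copies of a source agree on $n$ consecutive symbols $(a_t,s_t)$. Let $\nu_n$ count the marked intervals in $\{1,\dots,n\}$. By (D.1) and (D.3),

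$$\Gamma_n^{(0)}=(5/16)^n,\qquad\Gamma_n^{(1)}=(5/16)^nZ_n,\qquad Z_n=\tilde E\,2^{\nu_n}.$$

Expand $2^{\nu_n}=\prod_I(1+\mathbf 1\{I\text{ marked}\})$. Overlapping intervals cannot both be marked, and disjoint intervals are marked independently. Thus $Z_n=1$ for $0\le n<\ell$, and

$$Z_n=Z_{n-1}+\tilde\pi Z_{n-\ell}\qquad(n\ge\ell).$$

Let $\theta>1$ solve $\theta^\ell=\theta^{\ell-1}+\tilde\pi$. By induction, $\theta^{n-\ell+1}\le Z_n\le\theta^n$. Since $\theta\le1+\tilde\pi$, we have $\theta^\ell\le e^{1/4}$, and so

$$\ln\theta\ge1-\theta^{-1}=\tilde\pi\theta^{-\ell}\ge\frac1{200\ell}.\tag{D.4}$$

Put $K^{(0)}=\ln(16/5)$ and $K^{(1)}=K^{(0)}-\ln\theta$. Both sources then satisfy

$$e^{-1/4}\le\Gamma_n^{(i)}e^{nK^{(i)}}\le1\qquad\text{for all }n.$$

### D.3. The signals

Define

$$X_t=\sum_{a\ge0}(4a_{t+a}+s_{t+a}+1)\,8^{-a-1},$$

where the summation index $a$ is a time shift. The base-8 digits of $X_t$ belong to $\{0,2,4,6\}$, and $X_{t+1}=8X_t\bmod1$.

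Two such numbers are within $8^{-n}$ of each other exactly when their first $n$ digits agree. Hence $C_m(8^{-n})=\Gamma_{m+n-1}$ for $n\ge1$. By monotonicity in $h$, Eq. (1) holds for all $m\ge1$ and $h\le1/8$, with absolute constants and with $K_2=K^{(i)}$, $D=K^{(i)}/\ln8$.

To check (M), take $n\ge m$. Dropping the symbols at times $n$ and later changes $\mathbf X_1$ by at most $8^{m-n}$, and makes it independent of $\mathbf X_{n+1}$. Thus

$$|\operatorname{Cov}(f(\mathbf X_1),f(\mathbf X_{n+1}))|\le8^{m-n}.$$

The variance in (M) is therefore at most $(2m+2)/n$. So both signals belong to $\mathcal P_{A_0}$, with $A_0$ independent of $\ell$.

### D.4. Indistinguishability

Suppose first that $\sigma\ge2^{-N}$. Dropping the symbols after time $2N$ changes each of $X_1,\dots,X_N$ by at most $8^{-N}$. For each source, this changes the law of the data by at most $\sqrt N\,8^{-N}/(2\sigma)\le1/20$ in total variation.

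The truncated data are a function of the bits plus $Fs+\sigma\xi$. Here $F$ is a fixed $N\times2N$ matrix whose row and column sums are at most $1/7$, so $\|F\|\le1/7$. These data can be generated from the bits and

$$V_t=s_t+7\sigma g_t,\qquad t=1,\dots,2N.$$

To do so, form $FV$ and add independent Gaussian noise of covariance $\sigma^2(\mathrm{Id}-49FF^{\mathsf T})$. It therefore suffices to compare the two laws of the bits and $V$.

By (D.3), their likelihood ratio is

$$\prod_{I\text{ marked}}\Big(1+\prod_{t\in I}\tau_t\Big),\qquad\tau_t=\tanh\frac{V_t}{49\sigma^2}.$$

Under source 0, the $\tau_t$ are independent, centered, and independent of the bits. Their second moment $\rho$ is at most $1$, and also at most $(1+49\sigma^2)/(49\sigma^2)^2$. Hence $\rho\le\max(1,\sigma)^{-2}$.

Expanding as in D.2, the second moment of the likelihood ratio is

$$E(1+\rho^\ell)^{\nu_{2N}}\le(1+\pi\rho^\ell)^{2N}\le\exp\big(2N(2+\sigma)^{-\ell/100}\big).$$

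The last step uses (D.2) and $2+\sigma\le3\max(1,\sigma)$. Now choose

$$\ell=\max\Big\{\ell_0,\ \Big\lceil\frac{100\ln(20N)}{\ln(2+\sigma)}\Big\rceil\Big\}.$$

The $\chi^2$ divergence is then at most $e^{0.1}-1$. The total variation distance between the two laws of the original data is at most

$$\tfrac12\sqrt{e^{0.1}-1}+\tfrac1{10}<\tfrac13.$$

So every test between the sources errs with probability at least $1/3$ under one of them. By (D.4), every estimator has error at least $1/(400\ell)$ with probability at least $1/3$ under one of them. Since $\ell=O(1/r(N,\sigma))$, this is the required bound.

If $0\le\sigma<2^{-N}$, use instead $X_t=(4a_t+s_t+1)/8$. Then $C_m(h)=\Gamma_m$ for $h<1/4$, so Eq. (1) holds with $D=0$, and (M) holds as before. Reveal the symbols exactly and repeat the computation with $\tau_t=s_t$ and $\rho=1$. This completes the proof of Theorem 3. ∎

## Appendix E. Hyperbolic systems satisfy the assumptions

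The following argument is standard; see [23, 24]. Let $T$ be a $C^2$ diffeomorphism with a topologically mixing hyperbolic basic set. Let $\mu$ be the Gibbs measure of a Hölder potential $\psi$, normalized to have pressure $\mathrm P(\psi)=0$. Put $X_t=\varphi(T^tx)$ with $x\sim\mu$, where $\varphi$ is Lipschitz and some delay map is bi-Lipschitz on the basic set.

Correlations of Lipschitz functions decay exponentially [23]. The Lipschitz constant of $x\mapsto f(\mathbf X_1)$ grows at most exponentially in $m$. These two facts give (M).

Let $B_m(x,h)$ be the set of points whose orbits stay within $h$ of that of $x$ for $m$ steps, and write $S_m\psi=\sum_{t<m}\psi\circ T^t$. At a fixed small scale $h_0$, the Gibbs property gives $\mu(B_m(x,h_0))\asymp e^{S_m\psi(x)}$.

By hyperbolicity, orbits that are $h_0$-close for $O(\ln(1/h))$ additional steps at both ends are $h$-close in between. Hence $\mu(B_m(x,h))=h^{O(1)}e^{S_m\psi(x)}$ for $h\le h_0$, uniformly in $m$ and $x$.

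Summing over the cylinders of a Markov partition gives $\int e^{S_m\psi}d\mu\asymp e^{m\mathrm P(2\psi)}$. The delay embedding changes scales by a bounded factor and $m$ by a bounded amount. Thus (S) holds with $K_2=-\mathrm P(2\psi)$.
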